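\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\APL}{\mathsf{AntiPreLie}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Nov}{\mathsf{Nov}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cyc}{\sum\nolimits_{\rm cyc}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Free anti-pre-Lie algebras]{Free anti-pre-Lie algebras, rooted trees and Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
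We describe the operad of anti-pre-Lie algebras in characteristic zero, up to a part of exponential size, by rooted trees whose vertices carry pairs of variables. The map from this operad to the direct sum of the resulting tree operad and the Novikov operad is bijective on the isotypic component of every Young diagram with more than $18$ rows. This determines the multiplicities of all such diagrams. It also shows that the dimension in arity $n$ is asymptotic to $\rho^{-1}(2+\rho)^{3/2}n^{n-1}(e\rho)^{-n}$, where $\rho>0$ and $\rho^2e^{\rho+1}=2$. As further consequences, we find a minimal set of generators of the sub-adjacent Lie algebra of a free anti-pre-Lie algebra, and we solve the Specht problem for anti-pre-Lie algebras in the negative.
\end{abstract}

\subjclass[2020]{17A30, 17A50, 17D25, 18M70, 05C05}
\keywords{anti-pre-Lie algebra; free algebra; operad; rooted tree; Novikov algebra}

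\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

The purpose of this paper is to describe free anti-pre-Lie algebras in terms of rooted trees and Novikov algebras, and to deduce the growth of the corresponding operad.

We start from the definition given by Liu and Bai.

\begin{defi}(\cite{LB})
An \textbf{anti-pre-Lie algebra} is a vector space $A$ with a bilinear operation $\circ$ such that
\[
a\circ(b\circ c)-b\circ(a\circ c)=[b,a]\circ c,\qquad [a,b]\circ c+[b,c]\circ a+[c,a]\circ b=0
\]
for all $a,b,c\in A$, where $[a,b]=a\circ b-b\circ a$.
\end{defi}

The commutator is then a Lie bracket. Liu and Bai showed that a nondegenerate commutative $2$-cocycle on a Lie algebra (\cite{DZ}) induces such a product, just as a symplectic form induces a pre-Lie product. They developed this analogy in several directions. They also found a subclass, the admissible Novikov algebras, which is equivalent to the class of Novikov algebras. Compatible anti-pre-Lie structures on finite-dimensional simple Lie algebras and on the Witt algebra were later studied in \cite{BG1,BG2,LH}.

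For both neighbouring classes the free objects are known, and they are basic tools. Free pre-Lie algebras have a basis of rooted trees (\cite{CL,DL}), with $n^{n-1}$ multilinear elements in degree $n$. Free Novikov algebras have a basis of differential monomials (\cite{DL}), and their multilinear part $\Nov(n)$ has dimension $\binom{2n-2}{n-1}$. The study of the multilinear part $\APL(n)$ of a free anti-pre-Lie algebra was begun by Bai, Dotsenko, Liu and Wang (\cite{BDLW}). Among other results, they proved that this operad is cyclic and not Koszul, that it contains no sign representation for $n\ge3$, and that its commutator satisfies the standard Lie identity of degree five. By computer they found the $S_n$-modules $\APL(n)$ for $n\le 7$, of dimensions
\[
1,\ 2,\ 8,\ 45,\ 304,\ 2283,\ 18940.
\]
To our knowledge, neither a combinatorial model nor the rate of growth has been known.

We show that adding the single identity $d\circ([a,b]\circ c)=0$ gives an operad $\Tree$ with an explicit model by rooted trees (Theorem~\ref{thm:tree}). Our main result (Theorem~\ref{thm:main}) concerns the natural map
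\[
\APL(n)\longrightarrow \Tree(n)\oplus\Nov(n).
\]
\emph{For every $n$, its cokernel involves only Young diagrams with at most $3$ rows, and its kernel involves only Young diagrams with at most $18$ rows.} Thus, outside a strip of fixed width, the anti-pre-Lie operad is exactly the sum of a tree part and a Novikov part. Everything other than the tree part has at most exponential size, and we obtain (Theorem~\ref{thm:growth})
\[
\dim\APL(n)\sim\frac{(2+\rho)^{3/2}}{\rho}\cdot\frac{n^{n-1}}{(e\rho)^{n}},\qquad \rho^2e^{\rho+1}=2,\quad e\rho=1.704\ldots
\]
Inside the strip we obtain lower bounds for the multiplicities, but not their exact values. The number $18$ is unlikely to be optimal: our formula reproduces every multiplicity computed in \cite{BDLW} for a diagram with at least $4$ rows.

The proof takes place in Lie algebras with nondegenerate commutative $2$-cocycles, where the form allows us to exchange an input of a polynomial with its output. This is a concrete version of the cyclic structure of \cite{BDLW}. The operators $w$ and $\theta$ of Section~\ref{sec:forms}, and the technique of exchanging alternating variables, are modelled on the work of Razmyslov on Lie algebras with the standard identity of degree five and on Capelli identities (\cite{Raz}, see also \cite{PR}). Our tree model resembles the Magnus embedding (\cite{Mag}).

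The plan of the paper is the following. In Section~\ref{sec:trees}, we construct the tree model. In Section~\ref{sec:forms}, we study the values of alternating polynomials in anti-pre-Lie algebras with invariant bilinear forms. In Section~\ref{sec:main}, we prove the main theorem and derive its consequences for characters, dimensions and varieties.

The ground field $\mathbb F$ has characteristic $0$. Algebras may be infinite-dimensional unless the contrary is stated. The symbol $\cyc$ denotes a sum over the cyclic permutations of $a,b,c$, and $S^\lambda$ is the irreducible $S_n$-module with Young diagram $\lambda$.

\section{Anti-pre-Lie algebras and rooted trees}\label{sec:trees}

We attach an ideal $K(A)$ to every anti-pre-Lie algebra $A$, and we determine the quotient of a free algebra by this ideal.

\subsection{Multiplication operators and the ideal $K(A)$}

To reduce the number of signs we write $ab=-a\circ b$, so that $[a,b]=ba-ab$. By the definition and \cite[Proposition 2.2]{LB},
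\begin{equation}\label{eq:ax}
a(bc)-b(ac)=[a,b]c,\qquad \cyc[a,b]c=0,\qquad \cyc a[b,c]=0.
\end{equation}
Define operators on $A$ by
\[
X_am=am,\qquad R_am=ma,\qquad Y_am=[m,a],\qquad\text{so that } R_a=X_a-Y_a .
\]
Eq.~\eqref{eq:ax} and the Jacobi identity give
\begin{gather}
[X_a,X_b]=X_{[a,b]},\qquad [Y_a,Y_b]=-Y_{[a,b]},\qquad R_{ab}=X_aR_b+R_bY_a,\label{eq:op1}\\
R_aY_b-R_bY_a=X_{[a,b]},\quad X_aY_b-X_bY_a=R_{[a,b]},\quad X_aR_b-X_bR_a=Y_{[a,b]}.\label{eq:op2}
\end{gather}
The last relation is the first one of Eq.~\eqref{eq:op1} minus the second one of Eq.~\eqref{eq:op2}. It says that
\begin{equation}\label{eq:star}
a(mb)-b(ma)=[m,[a,b]].
\end{equation}

\begin{defi}
For an anti-pre-Lie algebra $A$, set $A'=[A,A]$ and $A''=[A',A']$. Let $K(A)=A(A'A)$ be the linear span of the elements $d([a,b]c)$ with $a,b,c,d\in A$.
\end{defi}

\begin{pro}\label{pro:K}
Let $\equiv$ denote congruence modulo $K(A)$. Let $y\in A'$, and let $h$ be a product, possibly empty, of operators $X_p$ with $p\in A$.
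\begin{enumerate}
\item $y(ac)\equiv[y,a]c$, and the class of $y\,h(c)$ does not depend on the order of the factors of $h$.
\item $\cyc[a,b]\,h(c)\equiv0$.
\item $K(A)$ is an ideal of $A$, and $A''\subset K(A)\subset A'\cap A'A$.
\end{enumerate}
\end{pro}

\begin{proof}
(1). The first congruence is the first identity of Eq.~\eqref{eq:ax}. The same identity shows that $A'A$ is a left ideal and that reordering $h$ changes $h(c)$ by an element of $A'A$.

(2). Denote the sum by $\sigma_h(a,b,c)$. It vanishes if $h$ is empty. By (1) and the Jacobi identity,
\begin{align*}
&\sigma_h([a,p],b,c)+\sigma_h(a,[b,p],c)+\sigma_h(a,b,[c,p])\\
&\qquad=\cyc[[a,b],p]\,h(c)+\cyc[a,b]\,h(pc-cp)\\
&\qquad\equiv2\sigma_{X_ph}(a,b,c)-\cyc[[a,b],c]\,h(p)=2\sigma_{X_ph}(a,b,c).
\end{align*}
So (2) follows by induction on the length of $h$.

(3). Since $A'A$ is a left ideal, $K(A)$ is a left ideal contained in $A'A$. By Eq.~\eqref{eq:star}, it is spanned by $A''$ and the elements $k=d([p,q]d)$. Moreover,
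\[
k=d(p(qd))-d(q(pd))=[pd,qd]+[[qd,d],p]-[[pd,d],q]\in A'.
\]
It remains to multiply on the right. We have $A''A\subset A'(A'A)\subset K(A)$. Eq.~\eqref{eq:ax} and (1) give $[pd,qd]c\equiv[[c,qd],p]d-[[c,pd],q]d$. Hence
\[
kc\equiv\big([[c,qd],p]d+[[qd,d],p]c\big)-\big([[c,pd],q]d+[[pd,d],q]c\big).
\]
By (1) and (2), the two parentheses are congruent to $[c,d](p(qd))$ and $[c,d](q(pd))$. Thus $kc\equiv[c,d]([p,q]d)\equiv0$.
\end{proof}

\subsection{The algebra of paired trees}

Let $V$ be a vector space with a countable basis of variables, let $\cF$ be the free anti-pre-Lie algebra on $V$, and let $\cK=K(\cF)$. We denote by $\Tree(n)$ the multilinear part of degree $n$ of $\cF/\cK$.

\begin{defi}
A \textbf{paired tree} is a non-planar rooted tree in which each vertex is labelled by an unordered pair of variables, except that a vertex without children may instead be labelled by a single variable. The \textbf{degree} of the tree is the number of variables in its labels, counted with multiplicity.
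\end{defi}

Let $T$ be the vector space with a basis of paired trees. Set $H=\Sym(T)$ and $W=H\otimes V$. Removing the root gives $T=V\oplus(S^2V\otimes H)$. A basis element $t_1\cdots t_k\otimes x$ of $W$ is viewed as a tree with root labelled by $x$ and with branches $t_1,\dots,t_k$. The $H$-module $W$ carries the symmetric pairing that merges two roots:
\[
\langle h\otimes x,\tilde h\otimes \tilde x\rangle=x\tilde x\otimes h\tilde h\in T .
\]
It satisfies $\langle tu,\tilde u\rangle=\langle u,t\tilde u\rangle$ for $t\in T$. We write $\varepsilon$ for the linear maps from $T$, $H$ and $W$ to $\Sym(V)$ which multiply all the variables in the labels.

\begin{pro}
The space $E=T\oplus W$ with the product
\[
(t_1+u_1)(t_2+u_2)=\langle u_1,u_2\rangle+t_1u_2,\qquad t_i\in T,\ u_i\in W,
\]
is an anti-pre-Lie algebra with $K(E)=0$.
\end{pro}

\begin{proof}
Put $e_i=t_i+u_i$. Then $[e_1,e_2]=t_2u_1-t_1u_2$, and
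\[
e_1(e_2e_3)-e_2(e_1e_3)=\langle t_2u_1-t_1u_2,u_3\rangle=[e_1,e_2]e_3 .
\]
The cyclic sum of these elements is zero. They lie in $T$, and $ET=0$.
\end{proof}

\begin{rmk}
The algebras $a\circ b=\cB(a,b)s-\cB(a,s)b$ of \cite{LB} with $\cB(s,s)\ne0$ have a product of the same shape, with $\mathbb Fs$ and $s^\perp$ in place of $T$ and $W$.
\end{rmk}

\begin{thm}\label{thm:tree}
Let $\varphi:\cF\to E$ be the homomorphism with $\varphi(x)=x+1\otimes x$ for $x\in V$. Then
\[
\ker\varphi=\cK,\qquad \varphi(\cF)=\{t+u\in T\oplus W\mid \varepsilon(t)=\varepsilon(u)\}.
\]
Moreover, the $T$-component of $\varphi$ induces an isomorphism $\cF/\cF'\cong T$. Thus paired trees index a minimal set of generators of the Lie algebra $(\cF,[-,-])$.
\end{thm}

\begin{proof}
Write $\varphi(a)=t_a+u_a$, so that $t_{ab}=\langle u_a,u_b\rangle$ and $u_{ab}=t_au_b$. Set $Z=\cF'\cF$. The maps $a\mapsto t_a$ and $a\mapsto u_a$ vanish on $\cF'$ and $Z$ respectively. Both are surjective, by induction on the degree.

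\emph{Step 1. Their kernels are exactly $\cF'$ and $Z$.} Left multiplication makes $\cF/Z$ a module over $\Sym(\cF/\cF')$. The pairing $(a,b)\mapsto ab+\cF'$ is symmetric. It descends to $\cF/Z$ because $\cF Z=\cK\subset\cF'$, and left multiplications are self-adjoint for it by Eq.~\eqref{eq:star}. We may therefore define $\alpha:T\to\cF/\cF'$ and $\beta:W\to\cF/Z$ recursively by
\[
\alpha(x)=x,\qquad \beta(t_1\cdots t_k\otimes x)=\alpha(t_1)(\cdots(\alpha(t_k)x)),\qquad \alpha(\langle u,\tilde u\rangle)=\beta(u)\beta(\tilde u).
\]
Induction on a monomial $a$ gives $\alpha(t_a)=a+\cF'$ and $\beta(u_a)=a+Z$, as required.

\emph{Step 2. The image.} The subspace $\cF'+Z$ is an ideal. Its quotient is commutative, hence associative (\cite[Proposition 2.6]{LB}). So it is the kernel of the natural homomorphism $\varepsilon:\cF\to\Sym(V)$. Clearly $\varepsilon(t_a)=\varepsilon(a)=\varepsilon(u_a)$. Conversely, if $\varepsilon(t_a)=\varepsilon(u_b)$, then $a-b=y+z$ with $y\in\cF'$ and $z\in Z$, and $\varphi(a-y)=t_a+u_b$. In particular, $y\mapsto u_y$ maps $\cF'$ onto $W_0=\ker(\varepsilon|_W)$, with kernel $\cF'\cap Z=\ker\varphi$.

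\emph{Step 3. $\cF'\cap Z=\cK$.} Assume this in degrees less than $n$. Since $\cK$ is an ideal, the formula $\mu(u_y\otimes x)=yx+\cK$, for $y\in\cF'$ and $x\in V$, defines a linear map on the part of degree $n$ of $W_0\otimes V$. For $h=X_{a_1}\cdots X_{a_k}$, put $\bar h=t_{a_1}\cdots t_{a_k}$. These elements span $H$. As $u_{[y,a]}=t_au_y$, Proposition~\ref{pro:K}(1) gives
\[
\mu(\bar hu_y\otimes x)=y\,h(x)+\cK .
\]

Let $z\in\cF'\cap Z$ have degree $n$. By the last formula, $z+\cK=\mu(\xi)$ for some $\xi\in W_0\otimes V\subset H\otimes V\otimes V$. The equality $t_z=0$ says that $\xi\in H\otimes\Lambda^2V$. We have $H=\Sym(V)\oplus H_0$, where $H_0=\ker(\varepsilon|_H)$ is the ideal generated by the elements $t_{ab}-t_at_b$. Since $\xi\in W_0\otimes V$, its component in $\Sym(V)\otimes\Lambda^2V$ is a cycle of the Koszul complex, hence a boundary. So $\xi$ is a linear combination of elements
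\[
\cyc\bar h\,u_{[a,b]}\otimes c\quad(a,b,c\in V),\qquad\quad
\bar h(t_{ab}-t_at_b)\otimes(x\otimes \tilde x-\tilde x\otimes x)\quad(a,b\in\cF).
\]
Proposition~\ref{pro:K}(2) shows that $\mu$ vanishes on the first kind. It also gives
\[
[x,p]\,h(\tilde x)-[\tilde x,p]\,h(x)\equiv[x,\tilde x]\,h(p)\pmod\cK .
\]
Since $(t_{ab}-t_at_b)\otimes x=u_{[x,ab]}-t_au_{[x,b]}$, the value of $\mu$ on the second kind is the class of $[x,\tilde x]\,h(ab)-[x,\tilde x]\,hX_a(b)=0$. Hence $z\in\cK$.
\end{proof}

\section{Invariant bilinear forms, admissible Novikov algebras and alternating polynomials}\label{sec:forms}

We show that sufficiently alternating elements of $\cK$ take values orthogonal to those of sufficiently alternating identities of admissible Novikov algebras.

We call a finite-dimensional anti-pre-Lie algebra \textbf{quadratic} if it is equipped with a nondegenerate symmetric bilinear form $\cB$ such that $\cB(a\circ b,c)=\cB(b,[a,c])$. In terms of adjoint operators, this means that
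\[
X_a^*=Y_a,\qquad\text{and hence}\quad R_a^*=-R_a .
\]
By \cite[Theorem 2.19 and Proposition 2.26]{LB}, every finite-dimensional anti-pre-Lie algebra $A$ is a subalgebra of a quadratic one, on the space $A\oplus A^*$. Applying this to nilpotent quotients of finitely generated free algebras, we see that \emph{an element of $\cF$ vanishing on all quadratic algebras is zero}.

In this section $A$ denotes a quadratic algebra. The orthogonal complement of an ideal of $A$ is an ideal, and the product of two orthogonal ideals is zero.

\subsection{The operators $w$ and $\theta$}

We describe $A''$ by operators that behave like multiplications by functions. Put
\[
M_a=X_a+Y_a,\qquad w(a,b,c)=\cyc X_aX_{[b,c]}=\cyc X_{[a,b]}X_c .
\]
For $w=w(a,b,c)$ and $x\in A$, put
\[
\theta(x)=[X_x,w]=w([x,a],b,c)+w(a,[x,b],c)+w(a,b,[x,c]).
\]

\begin{lem}\label{lem:w}
\begin{enumerate}
\item $w=w^*=2\cyc X_{[a,b]}Y_c$, and $w$ commutes with every $M_x$.
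\item The elements $w(a,b,c)d$ span $A''$, and their alternation in $a,b,c,d$ is zero.
\item For all $x,v\in A$,
\begin{equation}\label{eq:theta}
x(wv)=w(xv)+\theta(x)v,\qquad (wv)x=w(vx)+2\theta(x)v,\qquad\theta(x)v=\theta(v)x .
\end{equation}
In particular, $A''$ is an ideal of $A$, and $\cF''$ is an ideal of $\cF$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Let $s=\cyc X_{[a,b]}Y_c$. By Eq.~\eqref{eq:op2}, $s^*-s=\cyc R_{[c,[a,b]]}=0$ and
\[
s=\cyc X_a(X_bY_c-X_cY_b)=\cyc X_aR_{[b,c]}=w-s^* .
\]
So $w=2s$ is self-adjoint, and so is $\theta(x)$. The adjoint of $[X_x,w]=\theta(x)$ is $[Y_x,w]=-\theta(x)$. Hence $[M_x,w]=0$.

(2). By (1), $w(a,b,c)d=\cyc[[a,b],[c,d]]$. Exchanging the two inner brackets is an even permutation that changes the sign, so the alternation vanishes. Also $w(a,b,c)d-w(a,b,d)c=2[[a,b],[c,d]]$.

(3). The first identity is the definition of $\theta$. The second follows from it and from (1), as $M_xv=2xv-vx$. Together they give $M_{wv}x=wM_vx+3\theta(x)v$. The operators $M_{wv}$ and $wM_v$ are self-adjoint, so $\cB(\theta(x)v,z)$ is symmetric in $x,z$. It is also symmetric in $v,z$, and hence in $x,v$. Finally, the polynomial identities proved in (2) and (3) hold in $\cF$ too.
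\end{proof}

\subsection{Alternating identities of admissible Novikov algebras}

Put $N(a,b)=[M_a,M_b]$. By Eq.~\eqref{eq:op1}, $N(a,b)=2R_{[a,b]}-[R_a,R_b]$, that is,
\[
N(a,b)c=(c\circ a)\circ b-(c\circ b)\circ a-2c\circ[a,b].
\]
The anti-pre-Lie algebras in which this vanishes are the \textbf{admissible Novikov algebras} of \cite{LB}. Let $\cN$ be the ideal of $\cF$ generated by all elements $N(a,b)c$. We identify $\Nov(n)$ with the multilinear part of degree $n$ of $\cF/\cN$.

\begin{pro}\label{pro:capelli}
Let $f\in\cN$ be multilinear, and evaluate it in $A$.
\begin{enumerate}
\item $f(\dots,wv,\dots)=wf(\dots,v,\dots)$ for every operator $w=w(a,b,c)$ and every argument of $f$.
\item If $f$ is alternating in four variables, then its values are annihilated by all these operators. Equivalently, they lie in $(A'')^\perp$.
\end{enumerate}
\end{pro}

\begin{proof}
(1). We have $\cyc N(a,b)c=0$, because the alternation of any cubic monomial vanishes by Eq.~\eqref{eq:ax}. The operators $N(a,b)$ and $wN(a,b)$ are skew-adjoint. So the two forms
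\[
\nu(x,y,z,u)=\cB(N(x,y)z,u),\qquad \cB(wN(x,y)z,u)=\nu(x,y,wz,u)
\]
have the symmetries of a Riemann curvature tensor. In particular, both are invariant under the exchange of the pairs $(x,y)$ and $(z,u)$. Thus $w$ can be moved freely among the four arguments of $\nu$. This proves (1) for $f=N(x,y)z$.

Let $J$ be the span of the elements $\theta(x)v$, for all choices of $w$. Since $\theta(x)$ is a sum of operators $w(a,b,c)$, the space $J$ is stable under all $M_y$ and $X_y$, so it is an ideal. The symmetric bilinear map $(x,v)\mapsto\theta(x)v$ commutes with the operators $M_y$ in its second argument, hence also in its first. Computing its value on $(M_yx,M_zv)$ in two ways gives $N(y,z)J=0$. So $\nu$ vanishes if any of its arguments lies in $J$, and $J$ is orthogonal to the ideal $I$ generated by all $N(x,y)z$. Consequently
\begin{equation}\label{eq:JI}
IJ=JI=0,\qquad\theta(A)I=\theta(I)A=0 .
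\end{equation}

By Eq.~\eqref{eq:theta}, every multilinear monomial satisfies (1) modulo $J$. Therefore (1) holds exactly for $N(p,q)r$, where $p,q,r$ are monomials. By Eqs.~\eqref{eq:theta} and \eqref{eq:JI}, it remains true after any number of multiplications by monomials on either side. The resulting elements span the multilinear part of $\cN$.

(2). Fix the other variables and view $w(a_1,a_2,a_3)f(v_1,\dots,v_4)$ as a linear map on $\Lambda^3A\otimes\Lambda^4A$. By (1) and Lemma~\ref{lem:w}(2),
\[
\sum_{i=1}^4(-1)^i\,w(a_1,\dots,\widehat{a_i},\dots,a_4)f(a_i,v_2,v_3,v_4)=0 .
\]
So our map vanishes on the image of the operator $\Lambda^4A\otimes\Lambda^3A\to\Lambda^3A\otimes\Lambda^4A$ that moves one factor from left to right. Up to sign, this is the lowering operator from weight $1$ to weight $-1$ in the $\mathfrak{sl}_2$-module $\Lambda^7(A\otimes\mathbb F^2)$, which is bijective.
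\end{proof}

\begin{pro}\label{pro:nov}
If a multilinear element of $\cF$ is alternating in four variables, then it lies in $\cF''+\cN$, and its values in $A$ lie in $A''+(A'')^\perp$.
\end{pro}

\begin{proof}
Let $D$ be the polynomial algebra in the symbols $\partial^kx$, for $k\ge0$ and all variables $x$. Give $\partial^kx$ the weight $k-1$, and let $D_j$ be the part of weight $j$. In this proof juxtaposition denotes the product of $D$. By \cite{DL}, $L=D_{-1}$ is a free Novikov algebra for the product $a\,\partial b$. So, by \cite[Propositions 3.5 and 3.6]{LB}, $\cF/\cN\cong L$ with $a\circ b=a\,\partial b+2b\,\partial a$.

We first note that $D_1=D_0\,\partial D_0$. Indeed, a monomial of weight $1$ is a product of a monomial of weight $0$ and some $x_1\cdots x_{k-2}\partial^kx$ with $k\ge2$. Expanding $\partial(x_1\cdots x_{k-2}\partial^{k-1}x)$ proves the claim by induction on $k$. Next, for $a,b\in L$ and $\phi\in D_0$,
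\[
[\phi a,b]+[a,\phi b]=2\phi[a,b],\qquad[\phi a,b]-[a,\phi b]=2ab\,\partial\phi .
\]
It follows that
\begin{equation}\label{eq:LL}
D_0L'\subset L',\qquad LLD_1\subset L',\qquad L'L'D_1\subset L''.
\end{equation}
A monomial of weight $-1$ with a derivative of order at least $2$ has two undifferentiated factors, so it lies in $L'$.

A multilinear element of $L$ alternating in $v_1,\dots,v_4$ is a linear combination of alternations of monomials $m$ in which these variables have orders $k_1<k_2<k_3<k_4$. As $k_4\ge2$, counting weights shows that at least $k_1+k_2+k_3-1$ other variables are undifferentiated in $m$. So $m=m_1m_2m_3$, where
\[
m_1=\partial^{k_1}v_1\,\partial^{k_2}v_2\;x_1\cdots x_{k_1+k_2-1}\in L,\qquad m_2=\partial^{k_3}v_3\;z_1\cdots z_{k_3}\in L',\qquad m_3\in D_1.
\]
The alternation of $m_1$ in $v_1,v_2$ lies in $L'$: either $k_2\ge2$, or this alternation is proportional to $[v_1,v_2]$. By Eq.~\eqref{eq:LL}, the alternation of $m$ lies in $L''$. This proves the first assertion. The two summands may be taken multilinear and alternating in the same four variables, so the second assertion follows from Proposition~\ref{pro:capelli}.
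\end{proof}

\subsection{Alternating elements of $\cK$}

We now show that elements of $\cK$ with many alternating variables take values in $A''$. The main step is a symmetry of multiplication operators.

Let $\cI$ be the two-sided ideal of the multiplication algebra of $A$ generated by the operators $X_aX_y$ and $Y_yY_a$ with $a\in A$ and $y\in A'$. It is stable under taking adjoints. Put $U_{a,b,c}=X_aR_bY_c$.

\begin{lem}\label{lem:U}
\begin{enumerate}
\item $R_{yc}\in\cI$ for all $y\in A'$ and $c\in A$.
\item Let $P$ be a product of one operator $U$ and any number of operators $X,Y,R$, in any order. Suppose that their indices are monomials in which each of the variables $x_1,\dots,x_k$ occurs exactly once altogether. Then, modulo $\cI$, $P$ is a symmetric function of $x_1,\dots,x_k\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof $\equiv$ denotes congruence modulo $\cI$, and $y,\tilde y\in A'$.

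\emph{Step 1.} By Eq.~\eqref{eq:op2}, $U_{a,b,c}$ is symmetric in its indices modulo $\cI$, and so $U_{a,b,c}^*\equiv-U_{a,b,c}$. Also $U_{a,y,c}=X_aX_yY_c-X_aY_yY_c\equiv0$. Put $G(y,c)=X_yR_c$. Since $X_yX_a\equiv X_{[y,a]}$, Eqs.~\eqref{eq:op1} and \eqref{eq:op2} and Lemma~\ref{lem:w}(1) give
\begin{gather}
R_cY_y=R_yY_c+X_{[c,y]}\equiv-G(y,c),\qquad G(y,ac)=X_yX_aR_c+U_{y,c,a}\equiv G([y,a],c),\label{eq:G1}\\
G(y,\tilde y)-G(\tilde y,y)=[Y_{\tilde y},Y_y]\equiv0,\qquad\cyc G([a,b],c)=\tfrac12w(a,b,c)\equiv0.\label{eq:G2}
\end{gather}
In particular, $R_{yc}=G(y,c)+R_cY_y\equiv0$, which proves (1).

\emph{Step 2.} We prove that
\begin{equation}\label{eq:UR}
U_{a,b,c}R_d\equiv R_cU_{a,b,d}.
\end{equation}
By polarization we may assume that $b=a$. Put $p=aa$, so that $R_p=X_a^2-Y_a^2$. Write $\dot c=[c,a]$ and $\ddot c=[\dot c,a]$. By Eqs.~\eqref{eq:op1} and \eqref{eq:op2},
\[
X_dR_p=X_a(X_aR_d+Y_{\dot d})+X_{\dot d}R_a+U_{d,a,a},\qquad X_{\dot d}R_a=X_aR_{\dot d}+Y_{\ddot d}\equiv-X_aY_{\dot d}+Y_{\ddot d}.
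\]
Combining these relations and then taking adjoints, we get
\begin{equation}\label{eq:Rp}
X_dR_p\equiv U_{a,a,d}+X_a^2R_d+Y_{\ddot d},\qquad R_pY_c\equiv U_{a,a,c}+R_cY_a^2-X_{\ddot c}.
\end{equation}
On the other hand, $R_p=X_p-Y_p$, so Eq.~\eqref{eq:op2} gives
\[
R_cR_pR_d=R_c(X_dR_p+Y_{[p,d]})-(R_pY_c+X_{[c,p]})R_d .
\]
We substitute Eq.~\eqref{eq:Rp}, cancel $R_c(X_a^2-Y_a^2)R_d$ and use Eq.~\eqref{eq:G1}. The result is
\[
U_{a,a,c}R_d-R_cU_{a,a,d}\equiv G(\ddot c,d)-G(\ddot d,c)-G([p,d],c)-G([c,p],d).
\]
By Eqs.~\eqref{eq:G2} and \eqref{eq:G1}, the last two terms together are congruent to $G([d,c],p)\equiv-G([[c,d],a],a)$. By Eq.~\eqref{eq:G2}, $G(\ddot c,d)\equiv G(\dot d,\dot c)+G([\dot c,d],a)$, and likewise with $c$ and $d$ exchanged. So the first two terms together are congruent to $G([\dot c,d]+[c,\dot d],a)=G([[c,d],a],a)$. This proves Eq.~\eqref{eq:UR}.

\emph{Step 3.} Modulo $\cI$, the left side of Eq.~\eqref{eq:UR} is symmetric in $a,b,c$ and the right side in $a,b,d$. So both are symmetric in all four indices. The same holds for $X_dU_{a,b,c}$ and $U_{a,b,c}Y_d$, by Eq.~\eqref{eq:op1} and because $U\equiv0$ when an index lies in $A'$. Eq.~\eqref{eq:op1} also gives
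\begin{equation}\label{eq:flat}
U_{a,cb,d}=X_aU_{c,b,d}+U_{a,b,c}Y_d .
\end{equation}
Therefore
\begin{equation}\label{eq:move}
U_{a,b,c}R_d\equiv R_dU_{a,b,c},\qquad U_{a,b,c}Y_d\equiv U_{a,cb,d}-X_cU_{a,b,d}.
\end{equation}

Consider $U_{a,b,c}Q_1\cdots Q_j$, where each $Q_i$ is an operator $R$ or $Y$. We claim that $a$ can be exchanged with the index of $Q_j$ modulo $\cI$. We have just shown this for $j=1$. Eq.~\eqref{eq:move} shortens the word to the right of $U$ and keeps $a$ as an index of $U$, so the claim follows by induction. As $X=R+Y$, factors $X$ are allowed too. Taking adjoints gives the same statement for factors to the left of $U$. Hence $P$ is symmetric modulo $\cI$ in all its indices.

If some index is a product, we move it to the middle place of $U$ and apply Eq.~\eqref{eq:flat}. After finitely many steps, $P$ is replaced by a sum of products whose indices are the single variables $x_1,\dots,x_k$. Each of these is symmetric, which proves (2).
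\end{proof}

From now on some of the variables are declared to be \textbf{marked}. For a multilinear polynomial $f$, we denote by $\Alt f$ its alternation in the marked variables that it contains, normalized so that $\Alt\Alt f=\Alt f$. If $C(x)$ and $u$ are multilinear in disjoint sets of variables and $x$ is unmarked, then $\Alt C(u)$ is unchanged when $C$ or $u$ is replaced by its own alternation.

\begin{pro}\label{pro:13}
If a multilinear element of $\cK$ is alternating in $13$ variables, then its values in $A$ lie in $A''$.
\end{pro}

\begin{proof}
Mark these variables. It suffices to treat $\Alt k$ for $k=d([a,b]c)$, where $a,b,c,d$ are monomials. One of these four monomials contains at least $4$ marked variables. Inside it, take a minimal submonomial $u$ with this property. It contains at most $6$ marked variables. We have $k=\pm P(u)$ with $P=QP_1$, where $P_1$ is a product of multiplication operators and, depending on the position of $u$,
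\begin{equation}\label{eq:Q}
Q\in\{\,U_{d,c,b},\ U_{d,c,a},\ X_dX_{[a,b]},\ R_{[a,b]c}\,\}.
\end{equation}
Since $P$ contains at least two marked variables, the values of $\Alt P$ lie in $\cI$ by Lemma~\ref{lem:U}. The values of $\Alt u$ lie in the ideal $A''+(A'')^\perp$ by Proposition~\ref{pro:nov}. For $y\in A'$, the operator $Y_yY_a$ maps $A$ into $A''$, so its adjoint $X_aX_y$ annihilates $(A'')^\perp$. Hence $\cI$ maps $A''+(A'')^\perp$ into $A''$, and the conclusion follows.
\end{proof}

\section{The structure of the anti-pre-Lie operad}\label{sec:main}

We separate the tree part from the Novikov part, and then we compute characters and dimensions.

\subsection{Decomposition into trees and Novikov algebras}

The idea is to cut a monomial into two pieces with many alternating variables and to replace one piece by its component in $\cF''$. The result turns out to be independent of all choices.

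\begin{thm}\label{thm:main}
Consider the natural map of $S_n$-modules
\[
\APL(n)\longrightarrow\Tree(n)\oplus\Nov(n).
\]
On the isotypic component of $S^\lambda$, it is surjective if $\lambda$ has at least $4$ rows, and bijective if $\lambda$ has at least $19$ rows.
\end{thm}

\begin{proof}
The module $S^\lambda$ contains a nonzero element alternating in $r$ variables if and only if $\lambda$ has at least $r$ rows. The cokernel of the map is the multilinear part of $\cF/(\cK+\cN)$. As $\cF''\subset\cK$, surjectivity follows from Proposition~\ref{pro:nov}. For injectivity, mark $19$ of the $n$ variables. We must show that $\Alt g=0$ for every multilinear $g\in\cK\cap\cN$.

If $u$ is multilinear with at least $4$ marked variables, Proposition~\ref{pro:nov} gives a decomposition
\begin{equation}\label{eq:dec}
\Alt u=u_1+u_2,\qquad u_1\in\cF'',\quad u_2\in\cN,
\end{equation}
where $u_1$ and $u_2$ are multilinear in the variables of $u$ and alternating in the marked ones.

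\emph{Step 1. Three vanishing statements.} Let $C(x)$ and $f$ be multilinear in disjoint sets of variables, each with at least $4$ marked variables, and let $f=\Alt f$. We claim that $\Alt C(f)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $f\in\cF''\cap\cN$;
\item[(ii)] $f\in\cF''$ and $C\in\cN$;
\item[(iii)] $f\in\cN$, $C\in\cK$, and $C$ has at least $13$ marked variables.
\end{enumerate}
We may assume that $C=\Alt C$ and evaluate in a quadratic algebra $A$. Writing $C$ through multiplication operators and taking adjoints, we get a multilinear polynomial $C^*(z)$, alternating in its marked variables, with $\cB(C(f),z)=\cB(f,C^*(z))$.

In case (i), the values of $f$ lie in $A''\cap(A'')^\perp$ by Proposition~\ref{pro:capelli}, and those of $C^*$ lie in $A''+(A'')^\perp$ by Proposition~\ref{pro:nov}. In case (ii), a value of $f$ is a sum of elements $wd$, and $C(wd)=wC(d)=0$ by Proposition~\ref{pro:capelli}. In case (iii), $C$ is a linear combination of operators $QP_1$ with $Q$ as in Eq.~\eqref{eq:Q}. The adjoints $-U_{b,c,d}$, $-U_{a,c,d}$, $Y_{[a,b]}Y_d$ and $-R_{[a,b]c}$ of these operators $Q$ all send $z$ into the ideal $\cK$. So $C^*\in\cK$, and its values lie in $A''$ by Proposition~\ref{pro:13}. The values of $f$ lie in $(A'')^\perp$. This proves the claim.

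\emph{Step 2. Construction of a map $\pi$.} Let $m$ be a multilinear nonassociative monomial in our $n$ variables. A \emph{cut} of $m$ is a submonomial $u$ containing between $4$ and $15$ marked variables. Cuts exist, since a minimal submonomial with at least $4$ marked variables has at most $6$. For a cut $u$, write $m=C(u)$ and put
\[
\pi(m)=\Alt C(u_1)\in\APL(n).
\]
By (i), this does not depend on the choice of the decomposition \eqref{eq:dec}.

Nor does it depend on the cut. Two cuts $u,v$ are either nested or disjoint. If $u=C_1(v)$, we may take $u_1=\Alt C_1(v_1)$, because $\cF''$ and $\cN$ are ideals. So both cuts give the same value. If $m=C_2(u,v)$, then $\Alt C_2(u_1,v_2)=\Alt C_2(u_2,v_1)=0$ by (ii). So both cuts give $\Alt C_2(u_1,v_1)$.

Extend $\pi$ linearly to all multilinear nonassociative polynomials in the $n$ variables. The formula $\pi(C(u))=\Alt C(u_1)$ then holds for polynomials $C$ and $u$, whenever $u$ has between $4$ and $15$ marked variables.

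\emph{Step 3. $\pi$ vanishes on the identities of admissible Novikov algebras.} These identities are spanned by expressions built from binary products and one ternary operation, which is either one of the two defining anti-pre-Lie identities or $N(a,b)c$. Write such an expression as $C(u)$, where $u$ is a minimal subexpression with at least $4$ marked variables. Then $u$ has at most $9$ marked variables. If the ternary operation occurs in $u$, then the image of $u$ in $\cF$ lies in $\cN$, and we may take $u_1=0$. Otherwise the image of $C$ lies in $\cN$, and (ii) applies. Thus $\pi$ induces a linear endomorphism of $\APL(n)$ which vanishes on the multilinear part of $\cN$.

\emph{Step 4. $\pi=\Alt$ on the multilinear part of $\cK$.} Let $k=d([a,b]c)$ with monomials $a,b,c,d$. One of them has a submonomial $u$ with between $4$ and $6$ marked variables. Then $k=C(u)$, where $C\in\cK$ has at least $13$ marked variables. By (iii), $\Alt C(u_2)=0$. Hence $\pi(k)=\Alt C(u_1+u_2)=\Alt k$.

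By Steps 3 and 4, $\Alt g=\pi(g)=0$ for every multilinear $g\in\cK\cap\cN$.
\end{proof}

\subsection{Characters and dimensions}

We make Theorem~\ref{thm:main} explicit. Let $h_k$ and $s_\lambda$ be the complete symmetric functions and the Schur functions. Using square brackets for plethysm, define series $\mathbf t$ and $\mathbf h$ of symmetric functions recursively by
\[
\mathbf t=h_1+h_2\,\mathbf h,\qquad \mathbf h=\sum_{k\ge0}h_k[\mathbf t].
\]

\begin{cor}\label{cor:mult}
Let $\lambda$ be a Young diagram with $n$ boxes and at least $4$ rows. The multiplicity of $S^\lambda$ in $\APL(n)$ is at least
\begin{equation}\label{eq:mult}
\big(\text{coefficient of $s_\lambda$ in }\mathbf t+h_1\mathbf h\big)+\big(\text{coefficient of $q^{n-1}$ in }s_\lambda(1,q,q^2,\dots)\big).
\end{equation}
Equality holds if $\lambda$ has at least $19$ rows.
\end{cor}

\begin{proof}
The multilinear parts of $T$ and $W$ have Frobenius characteristics $\mathbf t$ and $h_1\mathbf h$. By Theorem~\ref{thm:tree}, $\Tree(n)$ is obtained from their sum by removing one trivial module. The module $\Nov(n)$ is the space of polynomials of degree $n-1$ in $n$ variables (\cite{DL,DI}), in which the multiplicity of $S^\lambda$ is the second term. Now apply Theorem~\ref{thm:main}.
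\end{proof}

\begin{ex}
Table 1 lists all diagrams with at least $4$ rows that occur in $\APL(n)$ for $n\le7$. It compares Eq.~\eqref{eq:mult} with the computer calculation of \cite{BDLW}.

\begin{center}
\small
\textbf{Table 1. Multiplicities of diagrams with at least four rows}\\[4pt]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\lambda$&$2,1^3$&$3,1^3$&$2^2,1^2$&$4,1^3$&$3,2,1^2$&$2^3,1$&$3,1^4$&$2^2,1^3$\\\hline
$\Tree$&1&7&8&33&58&26&5&4\\\hline
$\Nov$&0&0&0&1&0&0&0&0\\\hline
$\APL$&1&7&8&34&58&26&5&4\\\hline
\end{tabular}
\end{center}

\noindent Equality holds in every case. We do not know whether it always holds from $4$ rows on. It fails for $3$ rows: for $\lambda=(2,2,1)$ the three multiplicities are $8$, $1$ and $10$.
\end{ex}

\begin{thm}\label{thm:growth}
For $n\ge2$, put
\[
c_n=\sum_{1\le k\le n/2}\frac{n!\,k^{\,n-k-1}}{2^k\,k!\,(n-2k)!},\qquad\tau_n=c_n+\frac{2c_{n+1}}{n+1}-1 .
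\]
Then $\dim\Tree(n)=\tau_n$, and there is a constant $\gamma$ such that
\[
\tau_n\le\dim\APL(n)\le\tau_n+\gamma^n\qquad\text{for all } n\ge2.
\]
Let $\rho=0.6269\ldots$ be the positive root of $\rho^2e^{\rho+1}=2$. Then, as $n\to\infty$,
\[
\dim\APL(n)\sim\tau_n\sim\frac{(2+\rho)^{3/2}}{\rho}\cdot\frac{n^{n-1}}{(e\rho)^{n}} .
\]
\end{thm}

\begin{proof}
The exponential generating series of the multilinear parts of $T$ satisfies $t=x+\frac12x^2e^t$. That of $W$ is $xe^t=2(t-x)/x$. Let $\Gamma(z)=\sum_{k\ge1}k^{k-1}z^k/k!$ be the solution of $\Gamma=ze^{\Gamma}$. Then
\[
t-x=\Gamma(\tfrac12x^2e^x)=\sum_{n\ge2}c_n\frac{x^n}{n!} .
\]
So Theorem~\ref{thm:tree} gives $\dim\Tree(n)=\tau_n$.

The difference $\dim\APL(n)-\tau_n$ is at most $\dim\Nov(n)\le4^{n-1}$ plus the dimension of the kernel in Theorem~\ref{thm:main}. The module $\APL(n)$ is a quotient of a sum of at most $4^{n-1}$ regular representations, one for each bracketing. By Schur--Weyl duality, the sum of $\dim S^\lambda$ over the diagrams with at most $18$ rows is at most $18^n$. Hence the kernel has dimension at most $4^{n-1}18^{2n}$, and $\gamma=4\cdot18^2$ works.

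The series $\Gamma$ has a unique dominant singularity at $z=1/e$, where $\Gamma(z)=1-\sqrt{2(1-ez)}+O(1-ez)$. For $z=\frac12x^2e^x$, we have $|z|<1/e$ if $|x|\le\rho$ and $x\ne\rho$, and $1-ez\sim(2+\rho)(1-x/\rho)$ as $x\to\rho$. Singularity analysis (\cite[Chapter VI]{FS}) gives
\[
\frac{c_n}{n!}\sim\sqrt{\frac{2+\rho}{2\pi}}\;n^{-3/2}\rho^{-n}.
\]
Thus $\tau_n\sim(1+2/\rho)c_n$, and Stirling's formula completes the proof.
\end{proof}

\subsection{Varieties of anti-pre-Lie algebras}

In characteristic $0$, every variety of Novikov algebras is defined by finitely many identities (\cite{DIU}). The tree model shows that anti-pre-Lie algebras behave differently.

\begin{cor}
There are uncountably many varieties of anti-pre-Lie algebras satisfying $d\circ([a,b]\circ c)=0$, and some of them have no finite basis of identities.
\end{cor}

\begin{proof}
Call a vertex of a basis tree of $E$ a \emph{fork} if it and at least two of its children are labelled by pairs. For a set $\Omega$ of positive integers, let $E_\Omega$ be the span of the trees having two forks, one a descendant of the other, at a distance belonging to $\Omega$. Grafting and merging roots preserve this property, so $E_\Omega$ is an ideal of $E$.

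An endomorphism $\psi$ of $\cF$ induces an endomorphism $\Psi$ of $E$ with $\Psi\varphi=\varphi\psi$. It is defined recursively by
\[
\Psi(x)=t_{\psi(x)},\qquad\Psi(t_1\cdots t_k\otimes x)=\Psi(t_1)\cdots\Psi(t_k)u_{\psi(x)},\qquad\Psi\langle u,\tilde u\rangle=\langle\Psi u,\Psi\tilde u\rangle .
\]
The map $\Psi$ sends a tree to a combination of trees obtained by relabelling, adding branches, and replacing leaves labelled by single variables with paired trees. So it preserves $E_\Omega$, and $\varphi^{-1}(E_\Omega)$ is the ideal of identities of a variety.

For $k\ge1$, take a multilinear paired tree with exactly two forks, one a descendant of the other at distance $k$. Permute its variables to get a different tree. The difference of these two trees lies in $\varphi(\cF)$ by Theorem~\ref{thm:tree}, and it lies in $E_\Omega$ exactly when $k\in\Omega$. Hence the ideals $\varphi^{-1}(E_\Omega)$ are distinct. The sets $\Omega=\{1,\dots,k\}$ give a strictly ascending chain, whose union is not finitely generated as an ideal of identities.
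\end{proof}

\end{document}
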